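\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\dd}{\mathfrak d}
\newcommand{\cc}{\mathfrak c}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\un}{\underline n}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\title{\bf Filtered Deformations and Simple Lie Superalgebras in Large Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we prove the super analogue of the Kostrikin--Shafarevich conjecture in all characteristics that are large compared with the codimension of some proper subalgebra. A simple finite-dimensional or linearly compact Lie superalgebra is then of one of two kinds. Either it is the reduction of a finite-dimensional simple complex Lie superalgebra, or it is obtained from the reduction of an infinite-dimensional simple linearly compact one by taking the constants of commuting derivations and passing to a derived algebra. The proof treats all series and all exceptional algebras at once.
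\end{abstract}

\section{Introduction}

Over $\C$, the finite-dimensional simple Lie superalgebras are the subject of [K1], and the infinite-dimensional simple linearly compact ones are the subject of [K3]. The method of [K3] is to filter the algebra, to find the possible associated graded algebras, and then to recover the algebra from its graded one. Generalized Spencer cohomology was introduced in [CK] to carry out this last step.

The same method has a long history in characteristic $p$. Kostrikin and Shafarevich [KS] observed that Cartan's Lie algebras of vector fields have finite-dimensional modular analogues. One replaces polynomials by divided powers and cuts off the $i$-th indeterminate at the exponent $p^{n_i}$. The filtered deformations of these algebras were described by Kac [K2] and Wilson [Wi]. Together with the reductions of the complex simple Lie algebras, they exhaust the finite-dimensional simple Lie algebras for $p>5$. This was the generalized Kostrikin--Shafarevich conjecture, and it is now a theorem of Block, Wilson, Strade and Premet, see [PS].

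For Lie superalgebras the problem is open. Leites [L] conjectured that, outside small characteristics, the answer is of the same shape: everything is obtained from the simple complex Lie superalgebras, finite-dimensional or of vector fields, by reduction, cutting off, taking simple subquotients and deforming. Many of the predicted algebras have been constructed (see e.g.\ [Z]), and the algebras with an indecomposable Cartan matrix are classified in [BGL]. We know of no classification theorem which does not assume some such extra structure from the start.

The aim of the present paper is to prove this conjecture, and at the same time to describe the filtered deformations that occur, when $p$ is large compared with the codimension of some proper subalgebra. Infinite-dimensional linearly compact algebras are covered as well.

To explain the result, let $\LL$ be an infinite-dimensional simple linearly compact Lie superalgebra over $\C$. It has a filtration for which $X=\Gr\LL$ has a natural divided power form, and hence a reduction $X_k$ to a field $k$ of large characteristic $p$. The algebra $X_k$ is still infinite-dimensional. The reduction $\LL_k$ of $\LL$ is a filtered deformation of $X_k$, and it is just the completion of $X_k$ if $\LL$ is the completion of $X$. Let $e_1,\dots,e_m$ be a homogeneous basis of the even part of the negative part of $X_k$, and let $1\le n_i\le\infty$. For those $i$ with $n_i<\infty$, take commuting derivations $\delta_i$ of $\LL_k$ with leading terms $(\ad e_i)^{p^{n_i}}$, and let $G$ be their common kernel. Our main result (Theorem 5.1) is as follows.

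\medskip\noindent{\it For every $N$ there is a $p_0$ with the following property. Let $L$ be a simple Lie superalgebra, finite-dimensional or linearly compact, over an algebraically closed field of characteristic $p>p_0$. Suppose that $L$ has a proper open subalgebra of codimension at most $N$. Then $L$ is either the reduction of a finite-dimensional simple complex Lie superalgebra, or the last term of the derived series of an algebra $G$ as above.}
\medskip

No grading, torus or $p$-mapping is assumed on $L$. The only classification used in the proof is Cartan's theorem on primitive Lie algebras. Combining the result with the description of the graded algebras in [K3] and [CK], we find that $X$ belongs to one of eight series or five exceptional types (Corollary 5.1).

We stress two limitations. Our proof gives no value for $p_0$, so it does not settle the conjecture for a fixed $p$ and all $N$. In this respect it resembles the theorem of Larsen and Pink [LP] on finite linear groups. Also, we do not decide when two systems of derivations give isomorphic algebras. For Lie algebras this question already contains the classification of symplectic forms over divided power algebras [Sk].

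In Section 1 we construct the filtrations that we need in characteristic $0$. A limit of simple algebras of growing characteristic is a complex simple algebra, but the limit sees only boundedly many terms of each filtration. The real difficulty is to control the degrees of order $p^{n_i}$. In Section 2 we prove an identity which expresses multiplication of coefficients of vector fields through Lie brackets. It is obtained from the reconstruction of pseudoalgebras of [BDK]. In Section 3 this identity determines the graded algebras in characteristic $p$ (Theorem 3.1) and their derivations of large negative degree. There we also prove a vanishing theorem for Spencer cohomology which is uniform in $p$. Filtered deformations are treated in Section 4 (Theorem 4.1), and the main theorem is proved in Section 5.

All fields have characteristic different from $2$ and $3$. Subspaces and ideals are $\Z_2$-graded unless the contrary is stated. A linearly compact Lie superalgebra is called simple if it is not abelian and has no non-trivial closed ideals. Finite-dimensional algebras are regarded as linearly compact in the discrete topology.

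\section{Preliminaries on filtrations}

Let $\g=\bigoplus_{j\ge-h}\g_j$ be a $\Z$-graded Lie superalgebra with finite-dimensional components. We write
$$\n=\bigoplus_{j<0}\g_j,\qquad \dd=\n_{\bar0},\qquad m=\dim\dd,\qquad H=U(\dd),\qquad M=\bigoplus_j\g_j^*.$$
The algebra $U(\n)$ acts on $\g$ through the adjoint representation, and on $M$ from the right by $(\Phi u)(y)=\Phi(uy)$. Recall that $\g$ is {\it transitive} if no non-zero element of $\g_{\ge0}$ commutes with $\n$. Equivalently, $M$ is generated over $U(\n)$ by $\n^*$.

\begin{lemma}
If $\g$ is transitive, then $M$ is a finitely generated $H$-module, and $[\dd,\g]$ has finite codimension in $\g$. Moreover $[\dd,y]\ne0$ for every non-zero homogeneous $y$ whose degree exceeds those of the components on which a given set of generators of $M$ is supported.
\end{lemma}

\begin{proof}
The first claim holds because $U(\n)$ is a finitely generated $H$-module. The annihilator of $[\dd,\g]$ in $M$ is a submodule on which $\dd$ acts trivially. It is finite-dimensional since $H$ is Noetherian. Finally, if $y$ is as in the statement and $[\dd,y]=0$, then all of $M$ vanishes on $y$.
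\end{proof}

A {\it filtration} of a linearly compact Lie superalgebra $L$ is a chain of open subspaces $L=L_{-h}\supset L_{-h+1}\supset\cdots$ with zero intersection and $[L_i,L_j]\subset L_{i+j}$. We put $L_i=L$ for $i<-h$. The algebra $L$ is then a {\it filtered deformation} of $\Gr L$. The filtration is called transitive if $\Gr L$ is, which means that
\begin{equation}\label{rule}
L_j=\{y\in L_0\mid [L_a,y]\subset L_{j+a}\ \text{for all}\ a<0\},\qquad j\ge1.
\end{equation}
Conversely, let $L$ be simple, and let $L=L_{-h}\supset\dots\supset L_0\ne L$ be open subspaces with $[L_a,L_b]\subset L_{a+b}$ for $a,b\le0$. Then \eqref{rule} defines a transitive filtration. Indeed, $[L_i,L_j]\subset L_{i+j}$ follows by induction on $i+j$, and $\bigcap L_j$ is a proper closed ideal. For $h=1$ we get the {\it canonical filtration} of the subalgebra $L_0$.

A derivation $\delta$ of $L$ has {\it degree at least $s$} if $\delta L_i\subset L_{i+s}$ for all $i$. It then induces a derivation of $\Gr L$ of degree $s$, called its {\it symbol}.

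We will call an infinite-dimensional transitive graded Lie superalgebra $X$ over $\C$ {\it admissible} if
\begin{itemize}
\item[(A1)] every non-zero graded ideal of $X$ contains $\dd$;
\item[(A2)] $M$ is not a torsion $H$-module.
\end{itemize}
A filtration will be called admissible if its associated graded algebra is.

\begin{proposition}
Every infinite-dimensional simple linearly compact Lie superalgebra $\LL$ over $\C$ has an admissible filtration.
\end{proposition}

\begin{proof}
The algebra $\LL$ has proper open subalgebras (cf.\ [G], [K3]). None of them contains $\LL_{\bar0}$, for otherwise its canonical filtration would have $\dd=0$, and $\LL$ would be finite-dimensional by Lemma 1.1.

Let $Q$ be a proper open subspace of $\LL_{\bar0}$. The normalizer of $Q\oplus\LL_{\bar1}$ is an open subalgebra of $\LL$, and it is proper since $\LL$ is simple. It contains the normalizer of $Q$ in $\LL_{\bar0}$. This has two consequences. First, $\LL_{\bar0}$ has no proper open ideals. Second, if $P$ is a maximal open subalgebra of $\LL_{\bar0}$, then $P$ is the even part of a maximal open subalgebra $F_0$ of $\LL$. Let $m$ be the codimension of $P$.

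The quotient $\bar\LL$ of $\LL_{\bar0}$ by the largest ideal contained in $P$ is an infinite-dimensional primitive Lie algebra. By Cartan's theorem (see [G], [W]), it is one of the Lie algebras $W_m$, $S_m$, $CS_m$, $H_m$, $CH_m$, $K_m$ of formal vector fields in $m$ variables, and the image of $P$ is the stabilizer of the origin. Hence its canonical filtration satisfies
\begin{equation}\label{growth}
\dim\bar\LL/\bar\LL_j\ge\gamma j^m\qquad\text{for some }\gamma>0.
\end{equation}

Choose an irreducible $F_0$-submodule $D=F_{-1}/F_0$ of $\LL/F_0$, and form the Weisfeiler filtration [W]:
$$F_{-j-1}=F_{-j}+[F_{-1},F_{-j}]\quad(j\ge1),\qquad F_{j+1}=\{y\in F_j\mid[F_{-1},y]\subset F_j\}\quad(j\ge0).$$
All spaces $F_j/F_{j+1}$ with $j\ge0$ are non-zero, and none of their non-zero elements commutes with $D$. We modify this filtration by putting
$$\LL_i=\{x\in\LL\mid[x,F_j]\subset F_{j+i}\ \text{for all large }j\}.$$
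Clearly $F_i\subset\LL_i$ and $[\LL_i,\LL_j]\subset\LL_{i+j}$. The subalgebra $\LL_0$ does not contain $F_{-1}$, so $\LL_0=F_0$ by maximality.

The elements of $\Gr^F\LL$ which commute with all components of large degree form a graded ideal that does not contain $D$. A graded ideal with a non-zero element of degree $\ge0$ does contain $D$, as one sees by bracketing repeatedly with $D$ and using irreducibility. Hence $\LL_i=F_i$ for all $i\ge0$.

Let $X=\Gr\LL$ be the graded algebra of the new filtration. It is transitive and $D\subset X_{-1}$. By construction, each non-zero homogeneous element of $X$ acts non-trivially on components of arbitrarily large degree. So a non-zero graded ideal has non-zero elements of positive degree. It therefore contains $D$, and also the subalgebra $\n'$ generated by $D$.

The even part of $\LL_{hj}$ maps into $\bar\LL_j$. By \eqref{growth}, $\dim X_{\le j}$ grows at least like $j^m$, and $m=\dim\dd$. Since $M$ is finitely generated over $U(\n')$, this forces $\dim\n'_{\bar0}\ge m$. Thus $\dd\subset\n'$, which proves (A1). If $M$ were a torsion $H$-module, we would have $\dim X_{\le j}=O(j^{m-1})$. This proves (A2).
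\end{proof}

\section{An identity in admissible $\Z$-graded Lie superalgebras}

In this section $X$ is an admissible graded Lie superalgebra over $\C$.

\begin{lemma}
(a) An element which commutes with $X_j$ for all large $j$ is zero.

(b) Every non-zero subspace $I$ with $[X,I]\subset I$, graded or not, has finite codimension.
\end{lemma}

\begin{proof}
The elements in (a) form a graded ideal, which does not contain $\dd$ by Lemma 1.1. So (a) follows from (A1).

In (b), we may pass to the components of highest degree and assume that $I$ is $\Z$-graded. If $I$ is also $\Z_2$-graded, it contains $[\dd,X]$ and we are done. In general we argue as in [Sc]. Let $\theta$ be the parity automorphism. We are done if $I\cap\theta I\ne0$. Otherwise $I\oplus\theta I$ is an ideal, and the map $\iota$ equal to $1$ on $I$ and to $-1$ on $\theta I$ is odd. For homogeneous $x,y$ in this ideal we have
$$[x,\iota y]=\iota[x,y],\qquad[\iota x,y]=(-1)^{p(y)}\iota[x,y].$$
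Applying these two rules to $[\iota x,\iota y]$ in either order gives $[x,y]=-[x,y]$. Thus $I\oplus\theta I$ is an abelian graded ideal of finite codimension, which contradicts (a).
\end{proof}

Let $O=\bigoplus_{j\ge0}O_j$ be the graded dual of the Hopf algebra $H$. This is the algebra of polynomial functions on the unipotent group with Lie algebra $\dd$. There are two commuting families of operators on $O$,
$$(\lambda(u)f)(v)=f(vu),\qquad(\rho(u)f)(v)=f(uv),\qquad u,v\in H.$$
For $u\in\dd$ they are derivations. We regard $O$ as an $H$-module by means of $\lambda$.

For $\Phi\in M$ and $y\in X$ define the {\it coefficient} $\tilde\Phi(y)\in O$ by $\tilde\Phi(y)(v)=\Phi(vy)$. The map $\tilde\Phi:X\to O$ is $H$-linear, and $\rho(u)\tilde\Phi=\widetilde{\Phi u}$. If $\Phi$ is homogeneous and is not a torsion element, then $\tilde\Phi$ is surjective.

Let $\PP$ be the span of all homogeneous $H$-linear maps $\Psi:O\to X$. For instance, if $X$ consists of Hamiltonian vector fields, the map sending a function to its Hamiltonian field belongs to $\PP$. Transposition identifies $\PP$ with $\Hom_H(M,H)$, the element $u\in H$ acting by $\Psi\mapsto\Psi\rho(u)$. So $\PP$ is a finitely generated $H$-module, it is non-zero by (A2), and its degrees are bounded above.

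We will now make $\PP$ into an $X$-module. This is a form of the reconstruction of a pseudoalgebra from its annihilation algebra [BDK]. View elements of $X\otimes O$ as maps $H\to X$, and define $\tau,\sigma:X\to X\otimes O$ by
$$\tau(y)(v)=vy,\qquad\sigma(y)(v)=S(v)y,$$
where $S$ is the antipode. Both are homomorphisms of Lie superalgebras, and their $O$-linear extensions are inverse to each other. The element $\sigma(y)$ is invariant under the diagonal action of $H$. Therefore the formula
\begin{equation}\label{action}
(z\cdot\Psi)(f)=\sum_a[y_a,\Psi(f_af)],\qquad\text{where }\sigma(z)=\sum_ay_a\otimes f_a,
\end{equation}
defines a graded representation of $X$ in $\PP$.

Let $\{z_i\}$ be a homogeneous basis of $X$ and $\{\Phi^i\}$ the dual basis of $M$. Then $\tau(y)=\sum z_i\otimes\tilde\Phi^i(y)$, so inverting \eqref{action} we obtain
\begin{equation}\label{inverse}
[y,\Psi(f)]=\sum_i(z_i\cdot\Psi)\bigl(\tilde\Phi^i(y)f\bigr).
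\end{equation}
For a given $\Psi$, only finitely many $z_i\cdot\Psi$ are non-zero, by degree.

For $e\in\dd$ write $\sigma(e)=\sum e_a\otimes f_a$, where $e_a\in\dd$ and $f_a\in O_{<h}$. Then
\begin{equation}\label{rho}
\rho(e)f=\sum_a\lambda(e_a)(f_af),
\end{equation}
because both sides commute with $\lambda$ and have the value $f(e)$ at $1\in H$. Hence $e\cdot\Psi=\Psi\rho(e)$. In particular, every $X$-submodule of $\PP$ is an $H$-submodule.

\begin{proposition}
Among all non-zero $X$-submodules of $\PP$, graded or not, there is a smallest one $\PP^\circ$. It is graded and faithful.
\end{proposition}

\begin{proof}
Let $\PP'$ be a non-zero submodule. By \eqref{inverse}, the span $\PP'(O)$ of the images of its elements is stable under $\ad X$. So it has finite codimension.

We claim that $N=\PP/\PP'$ is a torsion $H$-module. If not, linear algebra over the skew field of fractions of $H$ gives a non-torsion element $\Phi\in M$ which is killed by the transposes of all elements of $\PP'$. Then the infinite-dimensional space $\Phi H$ vanishes on $\PP'(O)$, which is impossible.

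Next we show that the ideal $I=\PP(O)$ acts trivially on $N$ (cf.\ the treatment of torsion in [BDK]). Fix $\Psi\in\PP$. For $w\in N$, the map $f\mapsto\Psi(f)\cdot w$ vanishes in large degrees, so it is an element $F_w\in H\otimes N$. The map $w\mapsto F_w$ is $H$-linear for the action
$$e(v\otimes w)=v\otimes ew-ve\otimes w,\qquad e\in\dd.$$
The module $H\otimes N$ is torsion-free, as one sees from the leading terms in the Poincar\'e--Birkhoff--Witt filtration of $H$. Hence $F_w=0$.

Thus the graded submodule $\PP^\circ=I\cdot\PP$ lies in every non-zero submodule. If a non-zero graded ideal $I'$ kills $\Psi$, then $[I',\Psi(O)]=0$ by \eqref{inverse}, and $\Psi=0$ by Lemma 2.1. This shows both that $\PP^\circ\ne0$ and that $\PP^\circ$ is faithful.
\end{proof}

Choose homogeneous generators $\Psi_1,\dots,\Psi_r$ of the $H$-module $\PP^\circ$. The next proposition is the key to the paper.

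\begin{proposition}
For every $\Psi\in\PP^\circ$ and $\Phi\in M$ there are finitely many elements $u_t\in U(X)$, $v_t\in H$, $f_t\in O$ and indices $a_t$ such that
\begin{equation}\label{identity}
\Psi\bigl(\tilde\Phi(y)f\bigr)=\sum_tu_t\bigl[y,\,v_t\Psi_{a_t}(f_tf)\bigr]\qquad\text{for all }y\in X,\ f\in O.
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal S$ be the span of the bilinear maps $(y,f)\mapsto u[y,\Psi'(f'f)]$, where $u\in U(X)$, $\Psi'\in\PP^\circ$ and $f'\in O$. By \eqref{rho}, every element of $\mathcal S$ has the form of the right-hand side of \eqref{identity}.

Attach to $\Psi\otimes\Phi$ the bilinear map $(y,f)\mapsto\Psi(\tilde\Phi(y)f)$. Let $T\subset\PP^\circ\otimes M$ be the $\Z$-graded subspace of tensors whose bilinear maps lie in $\mathcal S$. The space $\mathcal S$ is stable under composition with $\ad z$ and under the substitutions $f\mapsto f'f$. By \eqref{action}, $T$ is therefore stable under the action of $X$ on the first factor.

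The module $\PP^\circ$ is irreducible, as an ungraded module, and has countable dimension. So all its endomorphisms are scalars. By the density theorem, $T=\PP^\circ\otimes M'$ for a $\Z$-graded subspace $M'$ of $M$.

By \eqref{inverse}, $T$ contains $\sum_i z_i\cdot\Psi\otimes\Phi^i$ for every $\Psi\in\PP^\circ$. Hence any element of $X$ on which $M'$ vanishes acts trivially on $\PP^\circ$. Since $\PP^\circ$ is faithful, $M'=M$.
\end{proof}

\section{$\Z$-graded Lie superalgebras in characteristic $p$}

We keep the notation of Section 2. From now on $R$ denotes a finitely generated subring of $\C$ containing $1/6$. It will be enlarged finitely many times, and each property that we obtain is preserved by further enlargement.

Choose a homogeneous basis of $\n$. Take $R$ to contain its structure constants, so that it spans an $R$-form $\n_R$. The $U(\n)$-module $M$ has a finite homogeneous presentation with the dual basis as generators. Let $R$ contain the coefficients of the relations, and let $M_R$ be the $U(\n_R)$-module with the same presentation. Apply generic freeness to the associated graded module of a good filtration of $M_R$. After inverting an element of $R$, we find that $M_R$ is free over $R$.

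Let $X_R$ be the graded dual of $M_R$. It consists of those $y\in X$ for which the negative part of $uy$ lies in $\n_R$ for all $u\in U(\n_R)$. It is a subalgebra. Indeed, $u[y,z]=\sum\pm[u'y,u''z]$, and in a homogeneous term of negative degree one of the two factors lies in $\n_R$.

We call $X_R$ the {\it divided power form} of $X$. For example, for $X=W(m,n)$ it consists of the vector fields with coefficients in the divided power superalgebra over $R$. Let $H_R=U(\dd_R)$ and let $O_R$ be its graded dual. For a commutative $R$-algebra $A$ we write $X_A=X_R\otimes_RA$, and similarly $O_A$, $M_A$, and so on.

In the rest of this section and in the next one, $k$ is an algebraically closed field of characteristic $p>0$, given together with a homomorphism $R\to k$. The graded algebra $X_k$ is transitive. As in [CK], $H^{l,q}(\n_k;X_k)$ denotes the component of degree $l$ of $H^q(\n_k;X_k)$.

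\begin{proposition}
There is an integer $d_0\ge1$, independent of $k$, such that $H^{l,q}(\n_k;X_k)=0$ for $q\le2$ and $l\ge d_0$.
\end{proposition}

\begin{proof}
The ring $U(\n_R)$ is Noetherian, so $M_R$ has a resolution by finitely generated graded free modules $F_q$. Since $M_R$ is flat over $R$, it remains a resolution after tensoring with $k$. The space $H^q(\n_k;X_k)$ is dual to $\operatorname{Tor}^{U(\n_k)}_q(M_k,k)$. So it lives only in the degrees of the generators of $F_q$.
\end{proof}

We next fix finitely many consequences of Section 2. Let $\Phi_1,\dots,\Phi_s$ be homogeneous generators of $M_R$ over $H_R$, numbered so that $\Phi_1$ is not a torsion element. Fix an identity \eqref{identity} for each pair $(\Psi_a,\Phi_b)$. The ideal $\PP^\circ(O)=\sum_a\Psi_a(O)$ contains $\dd$ by (A1). Choose $c\ge h$ such that all the $f_t$ in these identities lie in $O_{\le c}$, and
\begin{equation}\label{contd}
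\dd\subset\sum_a\Psi_a(O_{\le c}).
\end{equation}
Then choose $j_0\ge0$ such that:
\begin{itemize}
\item all the $u_t$ are polynomials in elements of $X_{\le j_0}$;
\item $\Psi_a(O_{\le c})\subset X_{\le j_0}$ for all $a$, and $O_{\le c+h}\subset\tilde\Phi_1(X_{\le j_0})$;
\item all the $\Phi_b$ vanish on $X_{>j_0}$.
\end{itemize}

Enlarge $R$ so that $c!$ is invertible, $\Psi_a(O_R)\subset X_R$, and all the above identities and inclusions hold over $R$. We also require that \eqref{inverse} for $\Psi=\Psi_a$ holds over $R$, with $z_i\cdot\Psi_a\in\sum_b\Psi_b\rho(H_R)$. These are finitely many conditions. For instance, $\Psi_a(O_R)\subset X_R$ means that the transpose of $\Psi_a$ maps $\Phi_1,\dots,\Phi_s$ into $H_R$. All our identities then hold over every commutative $R$-algebra. Note that $O_{k,\le c}$ lies in the subalgebra generated by $O_{k,\le h}$, since $O_k$ is a divided power algebra on generators of degree at most $h$ and $p>c$.

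\begin{lemma}
Let $A$ be $k$ or $k[\epsilon]/(\epsilon^2)$. Let $\g$ be a $k$-subalgebra of $X_A$ containing $X_{k,\le j_0}$. Let $B\subset O_A$ be the $k$-algebra generated by all $\tilde\Phi(y)$ with $y\in\g$ and $\Phi\in M_k$. Then $B$ contains $O_{k,\le c}$ and is stable under $\lambda$ and $\rho$, and $\Psi_a(B)\subset\g$ for all $a$.
\end{lemma}

\begin{proof}
Put
$$C=\sum_b\tilde\Phi_b(\g),\qquad B'=\{f\in O_A\mid\Psi_a(O_{k,\le c}\,f)\subset\g\ \text{for all }a\}.$$
Then $1\in B'$ and $O_{k,\le c+h}\subset C$. The identities \eqref{identity} give
\begin{equation}\label{CB}
\Psi_a(CB')\subset\g\qquad\text{for all }a.
\end{equation}
Since $O_{k,\le c}\,O_{k,\le h}\subset C$, it follows that $O_{k,\le h}B'\subset B'$. Hence $O_{k,\le c}B'\subset B'$. So $O_{k,\le c}\,CB'\subset CB'$, and using \eqref{CB} once more we get $CB'\subset B'$.

Thus the algebra generated by $C$ lies in $B'$. This algebra is stable under $\lambda$, because $\dd_k\subset\g$. It is then stable under $\rho$ by \eqref{rho}. So it contains all the elements $\widetilde{\Phi_bu}(y)=\rho(u)\tilde\Phi_b(y)$, and it coincides with $B$.
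\end{proof}

Let $e_1,\dots,e_m$ be a homogeneous basis of $\dd_k$, and let $\un=(n_1,\dots,n_m)$ with $1\le n_i\le\infty$. Put
$$X_k(\un)=\{y\in X_k\mid(\ad e_i)^{p^{n_i}}y=0\ \text{whenever }n_i<\infty\}.$$
This is a graded subalgebra, and it is finite-dimensional if all the $n_i$ are finite. Let $X_k(\un)^\circ$ be its ideal generated by $\dd_k$. For Cartan's four series these are the algebras of [KS].

\begin{theorem}
Let $\g$ be a graded subalgebra of $X_k$ containing $X_{k,\le j_0}$. Then, for a suitable basis $e_1,\dots,e_m$ and a suitable $\un$,
$$X_k(\un)^\circ\subset\g\subset X_k(\un).$$
\end{theorem}

\begin{proof}
Let $B$ be as in Lemma 3.1. It is a graded subalgebra stable under $\lambda$ and $\rho$, so its annihilator $I\subset H_k$ is a graded Hopf ideal.

The algebra $H_k$ is the restricted enveloping algebra of the span $\hat\dd$ of all $e^{p^t}$, where $e\in\dd_k$ and $t\ge0$. A primitively generated Hopf algebra is the restricted enveloping algebra of its primitive elements [MM]. By the Poincar\'e--Birkhoff--Witt theorem, $\hat\dd$ therefore maps onto the space of primitive elements of $H_k/I$, and $I$ is generated by $\cc=I\cap\hat\dd$.

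Since $p>h$, the map $e\mapsto e^{p^t}$ is additive on $\dd_k$, and for $t\ge1$ it takes central values. For the same reason, every homogeneous element of $\hat\dd$ has the form $e^{p^t}$ with $e$ homogeneous. Also $\cc\cap\dd_k=0$, because $B\supset O_{k,\le h}$. The graded subspaces $\{e\in\dd_k\mid e^{p^t}\in\cc\}$ increase with $t$. Choose a homogeneous basis adapted to them. Then $I$ is generated by elements $e_i^{p^{n_i}}$, and
$$X_k(\un)=\{y\mid Iy=0\}=\{y\mid\tilde\Phi(y)\in B\ \text{for all }\Phi\in M_k\}\supset\g.$$

By Lemma 3.1 the space $\sum_a\Psi_a(B)$ lies in $\g$. It is an ideal of $X_k(\un)$ by \eqref{inverse}, and it contains $\dd_k$ by \eqref{contd}.
\end{proof}

The same lemma, applied over the dual numbers, determines the derivations of large negative degree. Put $c_1=j_0+h$.

\begin{proposition}
Let $\g$ be as in Theorem 3.1, and let $\varphi$ be a non-zero even derivation of $\g$ of degree $-l<-c_1$. Then $\varphi=(\ad e)^{p^t}|_\g$, where $t\ge1$, the element $e\in\dd_k$ is homogeneous, and $p^t\deg e=-l$.
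\end{proposition}

\begin{proof}
By degree, $\varphi$ vanishes on $X_{k,\le j_0}$. So Lemma 3.1 applies to the subalgebra $\g_\varphi=\{y+\epsilon\varphi(y)\mid y\in\g\}$. It yields an algebra $B_\varphi\subset O_k\oplus\epsilon O_k$, which projects onto $B$ and is graded if $\deg\epsilon=l$.

Suppose that $B_\varphi$ contains a non-zero element of $\epsilon O_k$. Applying $\lambda$, we get $\epsilon\in B_\varphi$. Then $\epsilon\dd_k\subset\g_\varphi$ by Lemma 3.1 and \eqref{contd}, which is absurd.

Hence $B_\varphi$ is the graph of a derivation $\varphi':B\to O_k$ of degree $-l$, and $\tilde\Phi(\varphi y)=\varphi'(\tilde\Phi(y))$. The functional $f\mapsto\varphi'(f)(1)$ on $B$ is a primitive element of $H_k/I$ of degree $-l$. It is therefore the image of some $e^{p^t}$, and $t\ge1$ since $l>h$. Thus $\Phi(\varphi y)=\Phi(e^{p^t}y)$ for all $\Phi\in M_k$.
\end{proof}

\section{Filtered deformations in characteristic $p$}

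Fix an integer $d\ge d_0+2c_1+1$, and let $d!$ be invertible in $R$. A filtered Lie superalgebra $L$ over $k$ will be called {\it close to $X_k$} if its filtration is transitive and the components of $\Gr L$ of degree less than $d$ are identified with those of $X_k$, compatibly with the brackets. We first show that such an $L$ lies in a filtered deformation of $X_k$. The arguments of this part follow the classical theory of prolongation [GS], [KN], [Mo], [CK].

\begin{lemma}
Let $E$ be a filtered linearly compact Lie superalgebra. Let $L$ be a subalgebra such that the negative part of $\Gr L$, for the induced filtration, is $\n_k$. Let $Z\subset\Gr E$ be a graded $\n_k$-submodule with $Z_i=\Gr_iL$ for $i<d$, and put $Y=\Gr E/Z$. Suppose that $H^{l,q}(\n_k;Y)=0$ for $q=0,1$ and $l\ge d$. Then there is a closed subalgebra $\hat L\supset L$ with $\Gr\hat L=Z$.
\end{lemma}

\begin{proof}
Put $\Lambda_i=L+E_i$ for $i\le d$, and
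$$\Lambda_{i+1}=\{w\in\Lambda_i\mid[L_a,w]\subset\Lambda_{i+1+a}\ \text{for all }a<0\},\qquad i\ge d.$$
We prove the following by induction on $i$:
\begin{itemize}
\item[(i)] $L+E_i\subset\Lambda_i$, and $[L_a,\Lambda_i]\subset\Lambda_{i+a}$ for $a\le0$;
\item[(ii)] for $j<i$, the inclusion $E_j\subset\Lambda_j$ induces an isomorphism $Y_j\cong\Lambda_j/\Lambda_{j+1}$.
\end{itemize}
Both are clear for $i\le d$. Assume them for some $i\ge d$. Then (i) for $i+1$ follows from the definition and, when $a=0$, from the Jacobi identity.

Let $w\in\Lambda_i$. For $x\in L_a$ with $a<0$, the class of $[x,w]$ in $\Lambda_{i+a}/\Lambda_{i+a+1}=Y_{i+a}$ depends only on $x$ modulo $L_{a+1}$. By the Jacobi identity these classes form a $1$-cocycle $\n_k\to Y$ of degree $i$, which vanishes exactly when $w\in\Lambda_{i+1}$. Since $H^{i,1}=0$, we get $\Lambda_i=\Lambda_{i+1}+E_i$. Since $H^{i,0}=0$, an element of $E_i$ lies in $\Lambda_{i+1}$ exactly when its class in $Y_i$ is zero. This proves (ii) for $i+1$.

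Put $\hat L=\bigcap\Lambda_i$. By completeness and (ii), $\Gr\hat L=Z$. It is clear that $\hat L$ is the largest $L$-submodule of $L+E_d$. As $\hat L=L+\hat L_d$, the $L$-submodule $[\hat L,\hat L]$ lies in $\hat L+E_{2d}\subset L+E_d$. Hence it lies in $\hat L$.
\end{proof}

\begin{proposition}
Let $L$ be close to $X_k$.

(a) There is a filtered deformation $\hat L$ of $X_k$ which contains $L$ as a closed subalgebra with the induced filtration, and $\hat L=L+\hat L_d$.

(b) Every even derivation of $L$ of degree at least $-c_1$ extends to a derivation of $\hat L$ of degree at least $-c_1$.
\end{proposition}

\begin{proof}
(a) We use the realization of $L$ by formal vector fields [GS], [B], whose construction does not depend on the characteristic. The algebra $L$ acts by derivations on the commutative superalgebra $\mathcal O=\Hom_{U(L_0)}(U(L),k)$. The Lie superalgebra $E=\mathcal OL$ of derivations is isomorphic, as an $L$-module, to $\Hom_{U(L_0)}(U(L),L/L_0)$. The filtration of $L$ induces filtrations of $U(L)$, $\mathcal O$ and $E$. By the Poincar\'e--Birkhoff--Witt theorem, $\Gr E$ is the cofree graded $U(\n_k)$-module $\Hom(U(\n_k),\n_k)$.

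Both $\Gr L$ and $X_k$ embed in this module: $y$ is sent to the map taking $u$ to the negative part of $uy$. Their images agree in degrees less than $d$. For $l\ge0$ we have
$$H^{l,q}(\n_k;\Gr E/X_k)=H^{l,q+1}(\n_k;X_k).$$
So by Proposition 3.1 we may apply Lemma 4.1 with $Z=X_k$. The brackets of $\Gr\hat L$ and of $X_k$ coincide, because a transitive bracket is determined by the action of $\n_k$.

(b) Let $\delta$ be the derivation. Filter $E=\hat L\oplus\epsilon\hat L$, where $\epsilon^2=0$, by giving $\epsilon$ the degree $c_1+1$. Embed $L$ by $y\mapsto y+\epsilon\delta y$, and take $Z=X_k\subset X_k\oplus\epsilon X_k$. Since $d-c_1-1\ge d_0$, Lemma 4.1 applies. The subalgebra which it produces is the graph of the required extension.
\end{proof}

Take $R$ so large that $X_{R,<d}$ has a homogeneous basis. Let $E$ be a filtered deformation of $X_k$, and lift this basis to $\Z_2$-homogeneous elements $x_\alpha\in E$. The numbers $c_{\alpha\beta}^\gamma$ defined by
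\begin{equation}\label{const}
[x_\alpha,x_\beta]\equiv\sum_\gamma c_{\alpha\beta}^\gamma x_\gamma\pmod{E_d}
\end{equation}
will be called {\it structure constants of order $d$} of $E$.

\begin{proposition}
Two filtered deformations $E$, $E'$ of $X_k$ which have the same structure constants of order $d$ are isomorphic as filtered algebras.
\end{proposition}

\begin{proof}
Say that a continuous multilinear map $\nu$ from $E$ to $E'$ has {\it level $l$} if
$$\nu(E_{a_1},\dots,E_{a_q})\subset E'_{l+a_1+\dots+a_q}\qquad\text{whenever all }a_i\le0.$$
Define $f:E\to E'$ by $f(x_\alpha)=x'_\alpha$ and $f(E_d)=0$. Then $\nu(x,y)=[fx,fy]-f[x,y]$ has level $d$.

Suppose that $\nu$ has level $l\ge d$. By the Jacobi identities in $E$ and $E'$, its leading part is a $2$-cocycle of degree $l$ on $\n_k\rtimes E_0$ with values in $X_k$. Here $E_0$ is placed in degree $0$ and acts through $E_0/E_1$. By continuity, the cocycle factors through $\n_k\rtimes(E_0/E_j)$ for some $j$. The Hochschild--Serre spectral sequence of the ideal $\n_k$, together with Proposition 3.1, shows that it is a coboundary. So, subtracting from $f$ a map of level $l$, we can raise the level of $\nu$ to $l+1$.

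In the limit we get a continuous homomorphism which induces the identity on $X_{k,\le0}$. By \eqref{rule} it preserves the filtrations and is injective on the graded algebras. Comparing dimensions, we see that it is an isomorphism.
\end{proof}

For a linearly compact Lie superalgebra $G$, we write $G^{(\infty)}$ for the intersection of the terms of its closed derived series. The next theorem extends the results of [K2] and [Wi] to all admissible $X$.

\begin{theorem}
Let $L$ be simple and close to $X_k$, and let $\hat L$ be as in Proposition 4.1. Then
$$X_k(\un)^\circ\subset\Gr L\subset X_k(\un)$$
for a suitable basis $e_1,\dots,e_m$ and a suitable $\un$. For the indices $i$ with $n_i<\infty$ there are commuting even derivations $\delta_i$ of $\hat L$, with symbols $(\ad e_i)^{p^{n_i}}$, whose common kernel $G$ satisfies $L=G^{(\infty)}$.
\end{theorem}

\begin{proof}
Let $\g=\Gr L\subset X_k$. The first claim is Theorem 3.1.

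Let $n_i<\infty$, and lift $e_i$ to an even element $x_i\in L$. Then $(\ad x_i)^{p^{n_i}}$ is a derivation of $\hat L$ which preserves $L$. Its symbol $(\ad e_i)^{p^{n_i}}$ vanishes on $\g$, so its restriction to $L$ has larger degree. If that degree is less than $-c_1$, Proposition 3.2 shows that the symbol of the restriction is some $(\ad e)^{p^t}$ with $t\ge1$. We lift $e$ to $x\in L$ and subtract $(\ad x)^{p^t}$, which raises the degree on $L$ again.

After finitely many such steps we reach a derivation $\pi_i$ of $\hat L$ whose restriction to $L$ has degree at least $-c_1$. Let $\eta_i$ be an extension of this restriction given by Proposition 4.1(b), and put $\delta_i=\pi_i-\eta_i$. Then $\delta_i$ kills $L$. Its symbol on $X_k$ is $(\ad e_i)^{p^{n_i}}$, because $p>c_1$.

For an even $x$ and any derivation $\eta$ we have
$$[\eta,(\ad x)^{p^t}]=\ad\bigl((\ad x)^{p^t-1}\eta x\bigr).$$
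Hence $[\delta_i,\delta_j]$ differs from $[\eta_i,\eta_j]$ by an inner derivation, and so has degree at least $-2c_1$. It kills $L$, and $\hat L=L+\hat L_d$. Its image is therefore an $L$-submodule of $\hat L_{d-2c_1}\subset\hat L_0$. By transitivity this image is zero, so the $\delta_i$ commute.

We have $L\subset G=L+G_d$ and $\Gr G\subset X_k(\un)$. Thus $[\dd_k,\Gr G]\subset X_k(\un)^\circ\subset\g$, and $\Gr G/\g$ is finite-dimensional by Lemma 1.1. If it is zero, then $G=L$ and we are done.

Otherwise let $t\ge d$ be its highest degree, so that $G_{t+1}\subset L$. If $y$ is a non-zero element of $\Gr_tG$, then $[\dd_k,y]$ is a non-zero subspace of $\g$, by Lemma 1.1. Hence $L_{t-h}\ne0$. Moreover,
$$[L_{t-h},G]\subset L+G_{t-h+d}\subset L.$$
So the annihilator of $G/L$ in $L$ is a non-zero closed ideal. As $L$ is simple, $L$ is an ideal of $G$. Finally, $G/L$ is a quotient of the nilpotent algebra $G_d/G_{t+1}$. Therefore $L=G^{(\infty)}$.
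\end{proof}

\section{Simple Lie superalgebras with a subalgebra of bounded codimension}

A {\it model of finite type} is a Lie superalgebra $\mathfrak s_R$, free of finite rank over a finitely generated subring $R$ of $\C$, such that $\mathfrak s_R\otimes_R\C$ is simple.

A {\it model of infinite type} consists of the following data:
\begin{itemize}
\item an infinite-dimensional simple linearly compact Lie superalgebra $\LL$ over $\C$, with an admissible filtration;
\item a ring $R$ and an integer $d$ as in Sections 3 and 4, for $X=\Gr\LL$;
\item lifts $x_\alpha\in\LL$ of a basis of $X_{R,<d}$, whose structure constants \eqref{const} lie in $R$.
\end{itemize}
Given $R\to k$, a {\it reduction} $\LL_k$ of such a model is a filtered deformation of $X_k$ which has the images of these constants as structure constants of order $d$. By Proposition 4.2 it is unique up to isomorphism. In particular, if $\LL$ is the completion of $X$ and the $x_\alpha$ are homogeneous, then $\LL_k$ is the completion of $X_k$.

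\begin{theorem}
For every $N$ there are an integer $p_0$ and finitely many models with the following property. Let $k$ be an algebraically closed field of characteristic $p>p_0$. Let $L$ be a simple linearly compact Lie superalgebra over $k$, possibly finite-dimensional, which has a proper open subalgebra of codimension at most $N$. Then, for one of the models and some homomorphism $R\to k$, one of the following holds.

(a) The model is of finite type, and $L\cong\mathfrak s_R\otimes_Rk$.

(b) The model is of infinite type, and $L\cong G^{(\infty)}$. Here $G$ is the common kernel in $\LL_k$ of commuting even derivations $\delta_i$ $(n_i<\infty)$ with symbols $(\ad e_i)^{p^{n_i}}$, for some homogeneous basis $e_1,\dots,e_m$ of $\dd_k$ and some $\un$. Moreover $G+\LL_{k,d}=\LL_k$, and the induced filtration of $L$ satisfies
$$X_k(\un)^\circ\subset\Gr L\subset X_k(\un).$$
\end{theorem}

\begin{proof}
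Whether $L$ is described by a model depends only on the ring $R$, the discrete data, and finitely many elements of $R$. So there are only countably many essentially different models, and we may enumerate them. Suppose that the theorem is false. Then for each $i$ there is an algebra $L^i$ as in the statement, over a field $k_i$ of characteristic greater than $i$, which is described by none of the first $i$ models. We will find one model which describes infinitely many of the $L^i$. This will be a contradiction.

Each $L^i$ is defined over a countable algebraically closed subfield, and (a) and (b) are preserved by extension of scalars. So we may assume that the $k_i$ are countable. Fix a non-principal ultrafilter; ``almost all $i$'' will refer to it. The ultraproduct of the $k_i$ is algebraically closed, of characteristic $0$ and of the cardinality of the continuum. We identify it with $\C$. The inclusion of a finitely generated subring $R\subset\C$ then comes from homomorphisms $R\to k_i$, defined for almost all $i$.

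If the dimensions of almost all $L^i$ are bounded by one constant, their ultraproduct is a finite-dimensional simple complex Lie superalgebra. Its structure constants give a model of finite type which describes almost all $L^i$. We therefore assume that there is no such bound.

Enlarge the given subalgebra of $L^i$ to a maximal one, and let $L^i_{(j)}$ be its canonical filtration. The dimension of $L^i/L^i_{(j)}$ is bounded in terms of $N$ and $j$. Let $\LL$ be the inverse limit over $j$ of the ultraproducts of the spaces $L^i/L^i_{(j)}$. It is a linearly compact Lie superalgebra with a transitive filtration $\LL_{(j)}$ of depth $1$. It is infinite-dimensional, since $L^i_{(j)}=L^i_{(j+1)}$ implies $L^i_{(j)}=0$.

Every open subspace $U\subset\LL$ comes from open subspaces $U^i\subset L^i$. An inclusion $[U,V]\subset W$ between open subspaces involves only finite-dimensional quotients. So it holds if and only if it holds for almost all $i$. Consequently $\LL_{(0)}$ is a maximal subalgebra, and $\LL$ has no proper open ideals.

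Let $I$ be a non-zero closed ideal of $\LL$. By transitivity $I\not\subset\LL_{(0)}$, so $I+\LL_{(0)}=\LL$. Then $\Gr I$ contains the negative part of $\Gr\LL$, and so it has finite codimension by Lemma 1.1. Thus $I$ is open and $I=\LL$. We have shown that $\LL$ is simple.

Choose an admissible filtration $\LL_j$ of $\LL$, by Proposition 1.1. Complete it to a model, enlarging $R$ to contain the structure constants of order $d$. The subspaces $\LL_a$ with $a\le0$ come from subspaces $L^i_a$. For almost all $i$ these extend by \eqref{rule} to a transitive filtration of $L^i$. By induction on $j$, the subspace $\LL_j$ comes from the $L^i_j$ for each fixed $j$.

Represent the elements $x_\alpha$ modulo $\LL_{d+h}$ by elements $x^i_\alpha\in L^i$. For almost all $i$ they satisfy \eqref{const} modulo $L^i_d$, with the images of the constants under $R\to k_i$. So $L^i$ is close to $X_{k_i}$, and the algebra $\hat L^i$ of Proposition 4.1 is a reduction of our model. By Theorem 4.1, statement (b) holds for almost all $i$.
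\end{proof}

In this proof any admissible filtration of $\LL$ may be used, and $d$ and $R$ may be taken as large as we please. We use this freedom in the two statements below.

By [K3] and [CK, Remarks 4.1--4.3], every $\LL$ has a transitive filtration whose graded algebra lies between $X'$ and $\operatorname{Der}X'$ and has the same negative part as $X'$. Here $X'$ is one of the simple Lie superalgebras
\begin{equation}\label{list}
\begin{gathered}
W(m,n),\ S(m,n),\ H(m,n),\ K(m,n),\ HO(n,n),\ SHO(n,n),\ KO(n,n+1),\\
SKO(n,n+1;\beta),\ E(1,6),\ E(3,6),\ E(3,8),\ E(4,4),\ E(5,10),
\end{gathered}
\end{equation}
with its standard gradation. In each case $\dim\dd$ equals the growth of $X'$, so the filtration is admissible. Only this description of the graded algebras is needed here, and not the list of their filtered deformations. We obtain

\begin{corollary}
For $p>p_0(N)$, every simple finite-dimensional or linearly compact Lie superalgebra with a proper open subalgebra of codimension at most $N$ is of one of two kinds. Either it is a reduction of a finite-dimensional simple complex Lie superalgebra, or it is a filtered deformation of an algebra lying between $X_k(\un)^\circ$ and $X_k(\un)$, where $X'\subset X\subset\operatorname{Der}X'$ and $X'$ is in the list \eqref{list}.
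\end{corollary}

Finally we prove a converse to Theorem 5.1(b). Call a closed subalgebra $G$ of $\LL_k$ {\it $j$-dense} if $G+\LL_{k,j}=\LL_k$.

\begin{proposition}
The models of infinite type in Theorem 5.1 may be chosen so that $G^{(\infty)}$ is simple for every $d$-dense closed subalgebra $G$ of every reduction $\LL_k$.
\end{proposition}

\begin{proof}
There is an integer $j_1\ge1$ with the following properties:
\begin{itemize}
\item[(i)] for each non-zero homogeneous $y\in\n$, the commutators of $y$ with at most $j_1$ elements of $X_{\le j_1}$ span a space containing $\dd$;
\item[(ii)] $X_i\subset[\dd,X]$ for $i\ge j_1$;
\item[(iii)] no proper ideal of $\LL$ contains $\LL_{j_1}$.
\end{itemize}
For (i), note that the sets of $y$ for which it fails form a decreasing sequence of constructible sets. Their intersection is empty by (A1), so one of them is empty because $\C$ is uncountable. Property (ii) is Lemma 1.1, and (iii) holds by simplicity. Take $d\ge j_1+3h$. By Chevalley's theorem on constructible sets, we can enlarge $R$ so that (i), (iii), and (ii) for $i<d$, hold in every reduction.

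Let $G$ be $j$-dense, where $j_1+2h\le j\le d$, and let $I$ be a non-zero closed ideal of $G$. By transitivity and (i), $\Gr I$ contains $\dd_k$, and hence $[\dd_k,\Gr G]$. So the codimension of $I$ in $G$ is bounded independently of $I$, and $G$ has a minimal non-zero closed ideal. By (ii), $I+\LL_{k,j_1}=I+\LL_{k,j-h}$. The bracket of this space with $\LL_k=G+\LL_{k,j}$ lies in $I+\LL_{k,j-2h}$, so it is an ideal. By (iii), $I$ is $(j-h)$-dense.

Now let $G$ be $d$-dense. Let $I$ be a minimal non-zero closed ideal of $G$, and let $I'$ be a minimal non-zero closed ideal of $I$. Then $I'$ is $(d-2h)$-dense, hence not abelian, so $[I',I']$ is dense in $I'$. It follows that $[G,I']\subset I'$. Thus $I'=I$, and $I$ is simple. The algebra $G/I$ is a finite-dimensional quotient of $G_1$, so it is nilpotent. Therefore $I=G^{(\infty)}$.
\end{proof}

\begin{remark}
Even when $\LL$ is the completion of $X$, one cannot always take $\delta_i=(\ad e_i)^{p^{n_i}}$. The filtered Lie algebras of types $S$ and $H$ attached to non-standard differential forms [K2], [Wi], [Sk] show this. Thus the complex algebras $S_m$ and $H_m$ have no non-trivial filtered deformations, while their modular analogues have many. Theorem 4.1 shows where these come from: they arise entirely from the choice of the derivations $\delta_i$.
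\end{remark}

\bigskip
\centerline{\bf REFERENCES}
\medskip
\frenchspacing

\noindent[BDK] Bakalov, B.; D'Andrea, A.; Kac, V. G.: {\it Theory of finite pseudoalgebras}, Adv. Math. {\bf 162} (2001) 1--140.

\noindent[B] Blattner, R. J.: {\it Induced and produced representations of Lie algebras}, Trans. Amer. Math. Soc. {\bf 144} (1969) 457--474.

\noindent[BGL] Bouarroudj, S.; Grozman, P.; Leites, D.: {\it Classification of finite dimensional modular Lie superalgebras with indecomposable Cartan matrix}, SIGMA {\bf 5} (2009) 060.

\noindent[CK] Cheng, S.-J.; Kac, V. G.: {\it Generalized Spencer cohomology and filtered deformations of $\Z$-graded Lie superalgebras}, Adv. Theor. Math. Phys. {\bf 2} (1998) 1141--1182.

\noindent[G] Guillemin, V. W.: {\it Infinite-dimensional primitive Lie algebras}, J. Diff. Geom. {\bf 4} (1970) 257--282.

\noindent[GS] Guillemin, V. W.; Sternberg, S.: {\it An algebraic model of transitive differential geometry}, Bull. Amer. Math. Soc. {\bf 70} (1964) 16--47.

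\noindent[K1] Kac, V. G.: {\it Lie superalgebras}, Adv. Math. {\bf 26} (1977) 8--96.

\noindent[K2] Kac, V. G.: {\it Description of filtered Lie algebras with which graded Lie algebras of Cartan type are associated}, Math. USSR Izv. {\bf 8} (1974) 801--835.

\noindent[K3] Kac, V. G.: {\it Classification of infinite-dimensional simple linearly compact Lie superalgebras}, Adv. Math. {\bf 139} (1998) 1--55.

\noindent[KN] Kobayashi, S.; Nagano, T.: {\it On filtered Lie algebras and geometric structures, IV}, J. Math. Mech. {\bf 15} (1966) 163--175.

\noindent[KS] Kostrikin, A. I.; Shafarevich, I. R.: {\it Graded Lie algebras of finite characteristic}, Math. USSR Izv. {\bf 3} (1969) 237--304.

\noindent[LP] Larsen, M. J.; Pink, R.: {\it Finite subgroups of algebraic groups}, J. Amer. Math. Soc. {\bf 24} (2011) 1105--1158.

\noindent[L] Leites, D.: {\it Towards classification of simple finite dimensional modular Lie superalgebras}, J. Prime Res. Math. {\bf 3} (2007) 101--110.

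\noindent[MM] Milnor, J. W.; Moore, J. C.: {\it On the structure of Hopf algebras}, Ann. of Math. {\bf 81} (1965) 211--264.

\noindent[Mo] Morimoto, T.: {\it Transitive Lie algebras admitting differential systems}, Hokkaido Math. J. {\bf 17} (1988) 45--81.

\noindent[PS] Premet, A.; Strade, H.: {\it Simple Lie algebras of small characteristic VI. Completion of the classification}, J. Algebra {\bf 320} (2008) 3559--3604.

\noindent[Sc] Scheunert, M.: {\it The theory of Lie superalgebras}, Lecture Notes in Math. {\bf 716}, Springer 1979.

\noindent[Sk] Skryabin, S. M.: {\it The normal shapes of the symplectic and contact forms over algebras of divided powers}, arXiv:1906.11496.

\noindent[W] Weisfeiler, B. Yu.: {\it Infinite-dimensional filtered Lie algebras and their connection with graded Lie algebras}, Funct. Anal. Appl. {\bf 2} (1968) 88--89.

\noindent[Wi] Wilson, R. L.: {\it A structural characterization of the simple Lie algebras of generalized Cartan type over fields of prime characteristic}, J. Algebra {\bf 40} (1976) 418--465.

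\noindent[Z] Zhang, Y.: {\it Finite-dimensional Lie superalgebras of Cartan type over fields of prime characteristic}, Chinese Sci. Bull. {\bf 42} (1997) 720--724.

\end{document}
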